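\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\bbr{{\mathbb R}}
\def\bbc{{\mathbb C}}
\def\bbn{{\mathbb N}}
\def\bbe{{\mathbb E}}
\def\rn{\bbr^n}
\def\I{{\mathcal I}}
\def\K{{\mathcal K}}
\def\Z{{\mathcal Z}}
\def\E{{\mathcal E}}
\def\lam{\lambda}
\def\e{\varepsilon}
\def\vp{\varphi}
\def\bj{{\mathbf j}}
\def\res{\operatorname{res}}
\def\vol{\operatorname{vol}}
\def\Real{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title[Sections and Inclusions]
{Sections and Inclusions of $\lambda$-Intersection Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

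\subjclass[2020]{Primary 52A38; Secondary 42A82, 44A12, 60E10}
\keywords{Intersection bodies, cosine transforms, positive definite
distributions, exponential mixtures}

\begin{abstract}
Rubin proved that $m$-dimensional central sections of
$\lam$-intersection bodies are $\lam$-intersection bodies if $\lam<m$.
We find all pairs $\lam>0$, $0<\mu<m$, for which such sections must be
$\mu$-intersection bodies: either $\mu/\lam$ is an integer, or
$\mu\ge (m-1)\min(1,\lam)$. For convex bodies and $\lam\ge1$, the answer
is the same with $m-3$ in place of $m-1$. In particular, the classes of
convex $k$-intersection bodies do not increase with $k$, and embedding in
$L_{-p}$ does not imply embedding in $L_{-q}$ for $q>p$. The positive part
rests on a sharp multidimensional version of the Goldie-Steutel theorem.
We also solve Rubin's problem on $(q,\ell)$-balls.
\end{abstract}

\maketitle

\centerline{Contents}\centerline{}

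1. Introduction.

2. Preliminaries.

3. Real powers of exponential mixtures.

4. Homogeneous distributions that are not positive definite.

5. Central sections of $\lam$-intersection bodies.

6. $(q,\ell)$-balls.

\section{Introduction}

Lutwak's intersection bodies \cite{Lu} were extended by Koldobsky to
$k$-intersection bodies and to unit balls of spaces embedding in $L_p$,
$p<0$; see \cite{K}. Rubin \cite{R1} studied these objects as one family
depending on a real parameter. We determine how the classes with
positive parameter are related to each other and to their sections.

Let $\K^n$ be the set of origin-symmetric (o.s.) star bodies in $\rn$
with positive continuous radial function $\rho_K$. We write $\|\cdot\|_K$
for the Minkowski functional and $G_{n,m}$ for the set of
$m$-dimensional subspaces of $\rn$, allowing $m=n$.

\begin{definition}
Let $0<\lam<n$. A body $K\in\K^n$ is a $\lam$-intersection body,
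$K\in\I^n_\lam$, if $\|\cdot\|_K^{-\lam}$ is a positive definite
distribution on $\rn$.
\end{definition}

By \cite[Theorem 5.1]{R1}, this means that $\rho_K^\lam$ is the
generalized cosine transform $M^{1-\lam}$ of a non-negative measure. In
Koldobsky's terminology, $(\rn,\|\cdot\|_K)$ embeds in $L_{-\lam}$. Our
starting point is the section theorem.

\begin{theorem}\label{rub}\cite[Theorem 5.12]{R1}
If $K\in\I^n_\lam$, $\eta\in G_{n,m}$, $1<m<n$, and $0<\lam<m$, then
$K\cap\eta\in\I^m_\lam$.
\end{theorem}

Earlier cases are due to Fallert, Goodey, and Weil \cite{FGW} ($\lam=1$)
and E. Milman \cite{Mi} (integer $\lam$). We ask for {\it all} $\mu$ such
that $K\cap\eta$ must belong to $\I^m_\mu$. For $m=n$, this is the
question whether $\I^n_\lam\subset\I^n_\mu$. Some values of $\mu$ need no
assumption on $\lam$.

\begin{proposition}\label{known}
{\rm (\cite[Corollary 4.9]{K}, \cite[Example 6.2]{R1})}
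Let $0<\mu<m$. If $\mu\ge m-1$, then $\I^m_\mu=\K^m$. If $\mu\ge m-3$,
then $\I^m_\mu$ contains all o.s. convex bodies in $\bbr^m$.
\end{proposition}

It is also known that $\I^n_\lam\subset\I^n_\mu$ when $\mu/\lam$ is an
integer \cite{Mi}, \cite{Y}. For $\mu<\lam$ and $\mu<n-3$, the inclusion
fails even for convex bodies; see Yaskin \cite{Y} for integer indices and
Kalton and Zymonopoulou \cite{KZ} in general. The opposite case is
recorded as an open problem in \cite[Section 1]{Y}: does embedding of a
normed space in $L_{-\lam}$ imply embedding in $L_{-\mu}$ for every
$\mu\in(\lam,n)$? In particular, is a $k$-intersection body an
$l$-intersection body if $1<k<l<n-3$? An affirmative answer would continue
the familiar ordering of the spaces $L_p$, $0<p\le2$.

Our main result gives the complete picture for the classes $\I^n_\lam$.

\begin{theorem}\label{main}
Let $2\le m\le n$, $0<\lam<n$, $0<\mu<m$. The following statements are
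equivalent:

{\rm (a)} $K\cap\eta\in\I^m_\mu$ for every $K\in\I^n_\lam$ and every
$\eta\in G_{n,m}$;

{\rm (b)} $\mu/\lam\in\bbn$ or $\mu\ge(m-1)\min(1,\lam)$.
\end{theorem}

Theorem \ref{rub} is the case $\mu=\lam$. For $\lam<1$, we obtain a whole
interval of further inclusions, $\lam(m-1)\le\mu<m-1$. The answer
resembles the theorem of FitzGerald and Horn \cite{FH} on entrywise powers
of positive definite matrices, where the admissible exponents also
consist of the integers and a half-line.

A {\it $\lam$-radial sum of ellipsoids} is a body $K$ with
$\rho_K^\lam=\rho_{E_1}^\lam+\dots+\rho_{E_N}^\lam$, the $E_j$ being o.s.
ellipsoids. Such bodies are infinitely smooth and lie in $\I^n_\lam$.

\begin{theorem}\label{conv}
Let $2\le m\le n$, $0<\lam<n$, $0<\mu<m$.

{\rm (i)} If $\mu/\lam\notin\bbn$ and $\mu<(m-3)\min(1,\lam)$, then there
is a convex $\lam$-radial sum of ellipsoids $K\subset\rn$ with
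$K\cap\bbr^m\notin\I^m_\mu$. It can be taken arbitrarily $C^2$-close to
the unit ball.

{\rm (ii)} Let $\lam\ge1$. All $m$-dimensional central sections of all
convex bodies $K\in\I^n_\lam$ belong to $\I^m_\mu$ if and only if
$\mu/\lam\in\bbn$ or $\mu\ge m-3$.
\end{theorem}

Thus both questions from \cite{Y} have a negative answer. For instance,
$\bbr^7$ contains a convex $2$-intersection body which is not a
$3$-intersection body. For {\it convex} bodies with $\lam<1$, our results
leave a gap, which is stated at the end of Section 5. There is no gap for
integer indices, where we can also treat Zhang's classes $\Z^n_{n-k}$
\cite{Z}. These consist of the bodies for which $\rho_K^k$ is the dual
spherical Radon transform of a non-negative measure on $G_{n,n-k}$.

\begin{corollary}\label{cor}
Let $n\ge4$ and $k,l\in\{1,\dots,n-1\}$. Then $\I^n_k\subset\I^n_l$ if and
only if $k$ divides $l$ or $l=n-1$. All convex bodies in $\I^n_k$ belong
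to $\I^n_l$ if and only if $k$ divides $l$ or $l\ge n-3$. Both statements
remain true with $\Z^n_{n-k},\Z^n_{n-l}$ in place of $\I^n_k,\I^n_l$.
\end{corollary}

The new inclusions in Theorem \ref{main} come from the following result.

\begin{theorem}\label{gs}
Let $\nu$ be a probability measure on $\rn$, $n\ge1$, and let
\be\label{gdef}
g(x)=\int_{\rn}\frac{d\nu(y)}{1+i\,x\cdot y},\qquad x\in\rn .
\ee
Then $g^s$ is positive definite for every real $s\ge n-1$.
\end{theorem}

Here $\Real g>0$, and the principal power is taken. For $n=1$, this is the
Goldie-Steutel theorem on infinite divisibility of exponential mixtures;
see \cite{SH}. The bound $n-1$ is sharp (Remark \ref{sharp}).

\medskip

{\bf Contents of the paper.} Section 2 collects standard facts. In Section
3 we prove Theorem \ref{gs} by writing certain multidimensional residues
as moments of a positive measure. Section 4 contains the counterexamples,
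and Theorems \ref{main} and \ref{conv} are deduced in Section 5. In
Section 6, which is independent of the rest, we answer the question on
$(q,\ell)$-balls posed in \cite[Section 7]{R1}.

\section{Preliminaries}

\subsection{Notation} We put $\bbn=\{1,2,\dots\}$, $\bbr_+=[0,\infty)$, and
$\hat\vp(x)=\int\vp(\xi)e^{ix\cdot\xi}d\xi$. The dot product is extended
to $\bbc^n$ bilinearly. The space $\bbr^d$, $d\le n$, is identified with
the span of the first $d$ coordinate vectors in $\rn$.

\subsection{Positive definite distributions} A tempered, locally
integrable function $F$ is positive definite if $\int F\hat\vp\ge0$ for
all non-negative Schwartz functions $\vp$. This property survives limits
in the sense of tempered distributions. Continuous positive definite
functions obey $|F|\le F(0)$, and their products and restrictions to
subspaces are positive definite.

If $0<\lam<1$ and $K\in\I^n_\lam$, then the equality
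$\rho_K^\lam=M^{1-\lam}\nu$ reads, after renormalizing $\nu$,
\be\label{levy}
\|x\|_K^{-\lam}=\int_{S^{n-1}}|x\cdot\theta|^{-\lam}\,d\nu(\theta)
\quad\text{for almost all } x,
\ee
where $\nu$ is a finite even non-negative measure; see
\cite[Definition 5.4]{R1}. The next lemma combines the known facts from
Section 1.

\begin{lemma}\label{int}
If $K\in\I^n_\lam$, $\eta\in G_{n,m}$, $k\in\bbn$, and $k\lam<m$, then
$K\cap\eta\in\I^m_{k\lam}$.
\end{lemma}
\begin{proof}
Let $f_\e$ be the convolution of $\|\cdot\|_K^{-\lam}$ with the Gaussian
density of variance $\e$. It is continuous and positive definite, hence so
is $f_\e^k|_\eta$. Since $0\le f_\e(x)\le C|x|^{-\lam}$ uniformly in $\e$,
the result follows by dominated convergence on $\eta$.
\end{proof}

\subsection{Moment sequences} We call $\{a_k\}_{k\ge n}$ a {\it moment
sequence} if $a_k=\int_{\bbr_+}\tau^{k-n}d\Pi(\tau)$ for some measure
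$\Pi\ge0$. By the theorem of Stieltjes, this holds if and only if
$\sum\alpha_ka_k\ge0$ for every polynomial $\sum\alpha_k\tau^{k-n}$ that is
non-negative on $\bbr_+$. Hence moment sequences are preserved by termwise
limits, by convergent integrals with non-negative weights, and by the maps
$a_k\mapsto T^ka_k$, $T>0$.

\section{Real Powers of Exponential Mixtures}

\subsection{Residues} Let $J$ be a finite set, $|J|\ge n$, and let
$y_j\in\rn$, $j\in J$, be vectors any $n$ of which are linearly
independent. Denote by $W$ the union of the subspaces spanned by $n-1$ of
them, and fix $v\in\rn\setminus W$. Given $r_j\in\bbc$ with $\Real r_j>0$
and a word $\bj=(j_1,\dots,j_k)$ in the alphabet $J$, we set
$$
L_j(z)=r_j+y_j\cdot z,\qquad R_\bj=(L_{j_1}\cdots L_{j_k})^{-1},
\qquad z\in\bbc^n .
$$
Then $R_\bj(ix)=\int e^{-ix\cdot\xi}dm_\bj(\xi)$, where $m_\bj$ is the image
of the measure $\exp(-\sum r_{j_a}t_a)\,dt$ on $\bbr_+^k$ under the map
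$t\mapsto\sum t_ay_{j_a}$.

If $\bj$ has fewer than $n$ distinct letters, then $m_\bj$ is carried by
$W$, and we put $p_\bj=0$. Otherwise, we may assume that $j_1,\dots,j_n$
are distinct. Let $Y$ be the matrix with columns $y_{j_1},\dots,y_{j_n}$,
and write $t=(t',t'')\in\rn\times\bbr^{k-n}$. The density of $m_\bj$ is
\be\label{dens}
p_\bj(\xi)=\frac1{|\det Y|}\int_{\bbr_+^{k-n}}
\mathbf 1_{\bbr_+^n}(t')\,e^{-\sum r_{j_a}t_a}\,dt'',
\quad t'=Y^{-1}\Big(\xi-\sum_{a>n}t_ay_{j_a}\Big).
\ee
By dominated convergence, $p_\bj$ is continuous off $W$, and the limit
\be\label{resdef}
\res R_\bj=\lim_{\beta\to+0}p_\bj(\beta v)
=\frac1{|\det Y|}\int_\Omega e^{-\sum r_{j_a}t_a}\,dt''
\ee
exists. In the last integral $t'$ is taken at $\xi=0$, and
$\Omega\subset\bbr_+^{k-n}$ is a set independent of $r=(r_j)$, on which
$t'\in\bbr^n_+$. This is a form of the Jeffrey-Kirwan residue \cite{JK},
\cite{BV}. We need three properties.

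\smallskip
(R1) The functional $\res$ extends linearly to the span of the $R_\bj$,
because a measure is determined by its Fourier transform.

(R2) Let $\bj$ have at most $n$ distinct letters. If $k=n$, the letters are
distinct, and $v\in Y\bbr_+^n$, then $\res R_\bj=|\det Y|^{-1}$. In all
other cases $\res R_\bj=0$. (If $k>n$ and there are exactly $n$ distinct
letters, then $\Omega\subset\{0\}$.)

(R3) The function $r\mapsto\res R_\bj$ is holomorphic and is real for real
$r$. Moreover, $\res$ commutes with $\partial/\partial r_j$, since the
convergence in (\ref{resdef}) is locally uniform in $r$.

\subsection{Positivity of residues} The following lemma is the heart of
the proof.

\begin{lemma}\label{key}
Let $g=\sum_{j\in J}c_j/L_j$, $c_j>0$. There is a finite measure $\Pi\ge0$
on the compact set
$\{t\in\bbr_+^J:\sum t_j\Real r_j\le\sum\sqrt{c_jt_j}\,\}$ such that
\be\label{mom}
\frac{(k-n)!}{k!}\,\res g^k=\int\Big(\sum_{j\in J}\bar r_jt_j\Big)^{k-n}
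d\Pi(t),\qquad k\ge n .
\ee
The total mass of $\Pi$ does not depend on $r$.
\end{lemma}

\begin{proof}
The last claim follows from (\ref{mom}) with $k=n$ and (R2). By weak
compactness and (R3), it therefore suffices to consider generic $r$, for
which no $n+1$ of the functions $L_j$ have a common zero.

STEP 1. We start with an a priori bound. Fix a closed ball $B$ centered at
$v$ and disjoint from $W$, and let $0<\beta\le1$. Suppose that
$z,w\in\bbc^n$ and $t\in\bbr_+^J$ satisfy
\be\label{cond}
\sum t_jy_j\in\beta B,\qquad
t_j\big(|L_j(z)|^2+|y_j\cdot w|^2\big)\le c_j\quad(j\in J).
\ee
The distance from $\beta B$ to $W$ is proportional to $\beta$, so at least
$n$ of the $t_j$ exceed $\delta\beta$, where $\delta>0$ is a constant. The
corresponding $y_j$ span $\rn$. Using also the equality
$\sum t_jr_j=\sum t_jL_j(z)-z\cdot\sum t_jy_j$, we get
\be\label{apr}
|z|+|w|\le C\beta^{-1/2},\qquad
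\sum t_j\Real r_j\le\sum\sqrt{c_jt_j}+C\beta^{1/2}.
\ee
In particular, $t$ is bounded uniformly in $\beta$.

Let $\chi\ge0$ be a smooth function on $\rn$, supported in $\beta B$, with
integral $1$. Put
$$
G_j(z,w)=\big(|L_j(z)|^2+|y_j\cdot w|^2\big)^{-1},\qquad
F=(F_1,\dots,F_n)=\sum c_jG_jy_j,
$$
$$
\Theta=\chi(F)\,dF_1\wedge\dots\wedge dF_n,\qquad
dz=dz_1\wedge\dots\wedge dz_n .
$$
By (\ref{apr}) with $t_j=c_jG_j$, the form $\Theta$ has compact support in
the open subset of $\bbc^{2n}$ where all $G_j$ are finite. We extend it by
zero. Below, $C_1,\dots,C_4$ are non-zero constants depending only on $n$.

STEP 2. Let us show that for every word $\bj$,
\be\label{cyc}
\int_{w=0}R_\bj\;\Theta\wedge dz=C_1\res R_\bj .
\ee
Since $r$ is generic, any $n+1$ distinct $L_j$ obey a relation
$\sum\alpha_jL_j=1$. Multiplying $R_\bj$ by such relations and using (R1),
we reduce to the case when the set $I$ of letters of $\bj$ has at most $n$
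elements. For $0\le\tau\le1$, let $F^\tau=\sum t_jy_j$, where
$$
t_j=\frac{c_j}{|L_j|^2}\quad(j\in I),\qquad
t_j=\frac{(1-\tau)c_j}{|L_j|^2+\tau}\quad(j\notin I).
$$
If $F^\tau(z)\in\beta B$, then (\ref{cond}) holds with $w=0$. Hence $z$ and
$t$ are bounded, and all denominators above are bounded away from zero.
The pull-back of $\chi(\xi)\,d\xi_1\wedge\dots\wedge d\xi_n$ to
$[0,1]\times\bbc^n$ is thus a smooth closed form with compact support, near
which $R_\bj$ is holomorphic. By Stokes' theorem, we may replace $F=F^0$ in
(\ref{cyc}) by $F^1=\sum_{j\in I}c_j|L_j|^{-2}y_j$.

If $|I|<n$, then $F^1$ takes values in $W$, and both sides of (\ref{cyc})
vanish. If $|I|=n$, we use the coordinates $\zeta_j=L_j(z)$, $j\in I$. Then
$t_j=c_j|\zeta_j|^{-2}$ and $\Theta\wedge dz=\chi(Yt)\,dt\wedge d\zeta$. The
integral of $R_\bj\,d\zeta$ over each torus $t=\mathrm{const}$ is
$(2\pi i)^n$ if every letter occurs once, and zero otherwise. The integral
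of $\chi(Yt)$ over $\bbr_+^n$ is $|\det Y|^{-1}$ if $v\in Y\bbr^n_+$, and
zero otherwise. Comparison with (R2) gives (\ref{cyc}).

STEP 3. We extend the integrand from $\{w=0\}$ to $\bbc^{2n}$. On
$\bbc^2\setminus\{0\}$, with coordinates $(a,b)$, let
$G=(|a|^2+|b|^2)^{-1}$ and
$$
\phi_0=\bar aG,\qquad
\omega_0=G_a\,db\wedge d\bar b
+\tfrac12\,d\bar a\wedge(G_b\,db-G_{\bar b}\,d\bar b).
$$
The subscripts $a,b,\bar a,\bar b$ denote Wirtinger derivatives, so that
$G_a=-\bar aG^2$ and $G_b=-\bar bG^2$. Let
$V_0=b\,\partial_b-\bar b\,\partial_{\bar b}$. Modulo $da$, we have
\begin{align*}
d\omega_0&\equiv(G_{a\bar a}+G_{b\bar b})\,
d\bar a\wedge db\wedge d\bar b=0,\\
\iota_{V_0}\omega_0&=G^2\big[\,|b|^2d\bar a
-\bar a(\bar b\,db+b\,d\bar b)\big]\equiv d\phi_0 ,
\end{align*}
because $G$ is harmonic in $\bbr^4\setminus\{0\}$. Set
$P_j(z,w)=(L_j(z),y_j\cdot w)$ and
$$
\phi=\sum c_jP_j^*\phi_0,\qquad \omega=\sum c_jP_j^*\omega_0,\qquad
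V=\sum_{k=1}^n(w_k\partial_{w_k}-\bar w_k\partial_{\bar w_k}).
$$
Fix $u>0$, and let $D=d-u\,\iota_V$. Each $P_j$ takes $V$ to $V_0$, so
$D(u\phi+\omega)\equiv0$ modulo $dz_1,\dots,dz_n$. Also $D\Theta=0$, since
$VF=0$. Hence the compactly supported form
$$
\alpha=e^{u\phi+\omega}\wedge\Theta\wedge dz
$$
of mixed degree satisfies $D\alpha=0$.

We now apply the standard localization argument; cf.
\cite[Chapter 7]{BGV}. The integral of a form means the integral of its
top component, so that $D$-exact forms with compact support have zero
integral. For $\gamma=\sum(\bar w_k\,dw_k-w_k\,d\bar w_k)$, we have
$D\gamma=-2u|w|^2-2\sum dw_k\wedge d\bar w_k$ and $D^2\gamma=0$. Therefore
$$
\int\alpha\wedge e^{TD\gamma}=\int e^{-2Tu|w|^2}\,\alpha\wedge
\prod_{k=1}^n(1-2T\,dw_k\wedge d\bar w_k)
$$
does not depend on $T$. As $T\to\infty$, only the term with $T^n$ survives,
and $T^ne^{-2Tu|w|^2}\to(\pi/2u)^n\delta(w)$. On $\{w=0\}$ we have $\phi=g$
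and $\omega=0$. Thus
\be\label{loc}
\int_{\bbc^{2n}}\alpha=C_2\,u^{-n}\int_{w=0}e^{ug}\,\Theta\wedge dz .
\ee

STEP 4. We compute the top component of $\alpha$. Consider the complex
symmetric $n\times n$ matrices
$$
A=\sum c_j(G_a\circ P_j)\,y_jy_j^{\mathsf T},\qquad
H=\sum c_j(G_b\circ P_j)\,y_jy_j^{\mathsf T}.
$$
With summation over repeated indices and modulo $dz_1,\dots,dz_n$,
\begin{align*}
dF_k&\equiv\bar A_{kl}\,d\bar z_l+H_{kl}\,dw_l+\bar H_{kl}\,d\bar w_l,\\
\omega&=A_{kl}\,dw_k\wedge d\bar w_l
+\tfrac12\,d\bar z_k\wedge(H_{kl}\,dw_l-\bar H_{kl}\,d\bar w_l).
\end{align*}
The symmetry of $A$ and $H$ yields
$$
\omega+\tfrac12\,d\bar z_k\wedge dF_k\equiv
dw_k\wedge(A_{kl}\,d\bar w_l-H_{kl}\,d\bar z_l).
$$
In the product $\omega^n\wedge\Theta\wedge dz$ we may replace $\omega$ by
the right-hand side. Its $n$th power contains all $dw_k$, so the terms
$H_{kl}\,dw_l$ in $dF_k$ drop out. Hence
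\be\label{top}
\int_{\bbc^{2n}}\alpha=C_3\int_{\bbc^{2n}}e^{u\phi}\chi(F)\,S\,d\!\vol,
\qquad S=\det\begin{pmatrix}\bar A&\bar H\\-H&A\end{pmatrix}.
\ee
Here $S\ge0$. Indeed, this block matrix is the complex form of a
quaternionic matrix. Such determinants are real, and the group of
invertible quaternionic matrices is connected.

STEP 5. Combining (\ref{cyc})--(\ref{top}) and comparing the coefficients
of the powers of $u$, we obtain
$$
\frac{(k-n)!}{k!}\,\res g^k=C_4\int_{\bbc^{2n}}\phi^{k-n}\chi(F)\,S\,
d\!\vol,\qquad k\ge n .
$$
Taking $k=n$ and a configuration with $\res g^n>0$, we see that $C_4>0$.
Let $\Pi_\beta\ge0$ be the image of $C_4\chi(F)S\,d\!\vol$ under the map
$t_j=c_jG_j(z,w)$. Its mass is $\res g^n/n!$. On the support of $\chi(F)$,
by (\ref{apr}),
$$
\phi=\sum t_j\overline{L_j(z)}=\sum\bar r_jt_j+\bar z\cdot F
=\sum\bar r_jt_j+O(\beta^{1/2}).
$$
By the second inequality in (\ref{apr}), any weak limit point $\Pi$ of
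$\Pi_\beta$, $\beta\to0$, has the required properties.
\end{proof}

\begin{remark}
The construction in Steps 3 and 4 is inspired by Coulomb branch
calculations in supersymmetric quiver mechanics \cite{D}, \cite{OS}, where
level sets of sums of Newtonian potentials on $\bbr^3$ appear. Working with
potentials on $\bbr^4$ is what gives a density of constant sign.
\end{remark}

Complex $r_j$ were allowed for the sake of the next lemma, which inserts an
extra pole at no cost in the exponent.

\begin{lemma}\label{pole}
Let $0\in J$, $r_j=1$ for all $j$, and $g=\sum_{j\ne0}c_j/L_j$, $c_j>0$.
Then $\big\{\frac{(k-n)!}{k!}\res(g^k/L_0)\big\}_{k\ge n}$ is a moment
sequence.
\end{lemma}
\begin{proof}
We keep $r_j=1$ for $j\neq 0$ and let $r_0\ge1$ vary. For $c_0>0$, put
$g_\e=g+c_0/(L_0+i\e)$. By Lemma \ref{key}, for $k\ge n$,
$$
\frac{(k+1-n)!}{(k+1)!}\,\res g_\e^{k+1}
=\int(\Sigma-i\e t_0)^{k+1-n}\,d\Pi_\e(t),\qquad
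\Sigma=\sum r_jt_j\ge0 .
$$
The mass of $\Pi_\e$ and the compact set carrying it do not depend on $\e$.
Take imaginary parts, divide by $\e$, and let $\e\to0$. By (R3),
$$
\frac{(k-n)!}{k!}\,\res\frac{g_0^k}{L_0^2}
=\lim_{\e\to0}\frac1{c_0}\int\Sigma^{k-n}\,t_0\,d\Pi_\e(t).
$$
This is a moment sequence. Letting $c_0\to0$, we can replace $g_0$ by $g$.
It remains to integrate over $r_0\in(1,\infty)$, using
$\res(g^k/L_0^2)=-\partial_{r_0}\res(g^k/L_0)$. The boundary term at
infinity vanishes. Indeed, let $\bj$ be a word of length $k$ in
$J\setminus\{0\}$. If it has fewer than $n$ distinct letters, then
$\res(R_\bj/L_0)=0$ by (R2). Otherwise, the variable attached to the letter
$0$ can be included in $t''$, and (\ref{resdef}) tends to zero as
$r_0\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{gs}} Convolving $\nu$ with a narrow
Gaussian and passing to the limit, we may assume that $\nu$ is absolutely
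continuous. Fix a Schwartz function $\vp\ge0$. Let $X_0,X_1,\dots$ be
standard exponential random variables, and let $Y_1,Y_2,\dots$ have law
$\nu$, all independent. Since $g(x)=\bbe\exp(-ix\cdot X_1Y_1)$,
$$
I_k:=(2\pi)^{-n}\int_{\rn}g^k\hat\vp\,dx
=\bbe\,\vp(X_1Y_1+\dots+X_kY_k).
$$

STEP 1. Let us prove that
\be\label{Ik}
\frac{((k-n)!)^2}{k!}\,I_k=\int_{\bbr_+}\tau^{k-n}d\Pi(\tau),\qquad k\ge n,
\ee
for some measure $\Pi\ge0$. Fix $N\ge n$ and the values of $Y_1,\dots,Y_N$.
Almost surely, any $n$ of them are linearly independent. Put $Y_0=0$. Call
a word $\bj$ of length $k$ in $\{1,\dots,N\}$ {\it full} if it has at least
$n$ distinct letters. For such a word, let
$$
T=X_0+\dots+X_k,\qquad Z=T^{-1}\sum_{a=1}^kX_aY_{j_a}.
$$
These variables are independent, $T$ has density $T^ke^{-T}/k!$, and the
law of $Z$ is a linear image of the uniform distribution on a simplex.
Thus $Z$ has a bounded density $b_\bj$, which is continuous outside the
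hyperplanes passing through $n$ of the points $Y_0,\dots,Y_N$.

Take $y$ outside these hyperplanes, and apply Lemma \ref{pole} with
$J=\{0,\dots,N\}$, $y_j=Y_j-y$, $c_j=1/N$. If $\bj$ is full, the measure
$m_{(0,\bj)}$ is the law of $T(Z-y)$. Its density is
$\bbe[T^{-n}b_\bj(y+\xi/T)]$, and letting $\xi\to0$ gives
$$
\res(R_\bj/L_0)=b_\bj(y)\,\bbe\,T^{-n}=\frac{(k-n)!}{k!}\,b_\bj(y).
$$
If $\bj$ is not full, the residue is zero by (R2). Hence
$$
a_k(y)=\Big(\frac{(k-n)!}{k!}\Big)^2N^{-k}\sum_{\bj\ \mathrm{full}}b_\bj(y)
$$
is a moment sequence. Consequently, so is
\begin{multline*}
\int_0^\infty\!\!\int_{\rn}T^ke^{-T}\vp(Ty)\,a_k(y)\,dy\,dT\\
=\frac{((k-n)!)^2}{k!}\,N^{-k}\sum_{\bj\ \mathrm{full}}
\bbe_X\,\vp\Big(\sum_{a=1}^kX_aY_{j_a}\Big).
\end{multline*}
Now average over $Y_1,\dots,Y_N$ and let $N\to\infty$. The proportion of
words without repeated letters tends to $1$, and each of them contributes
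$I_k$. This proves (\ref{Ik}).

STEP 2. For $u>0$ and $\Real\zeta>0$, define
$$
\Psi_u(\zeta)=\frac{\zeta^n}{(n-1)!}\int_0^1\frac{(1-t)^{n-1}}{1+ut\zeta}\,dt.
$$
If $u|\zeta|<1$, then
$\Psi_u(\zeta)=\sum_{k\ge n}\frac{(k-n)!}{k!}(-u)^{k-n}\zeta^k$. Since
$|g|\le1$ and $I_k$ is bounded, (\ref{Ik}) gives, for $0<u<1$,
\be\label{lap}
(2\pi)^{-n}\int_{\rn}\Psi_u(g)\,\hat\vp\,dx
=\int_{\bbr_+}e^{-u\tau}d\Pi(\tau)\ge0 .
\ee
Both sides are real-analytic in $u>0$, because $\Real g>0$. So (\ref{lap})
holds for all $u>0$. Finally, for $0<\sigma<1$,
$$
\int_0^\infty u^{\sigma-1}\Psi_u(\zeta)\,du=c\,\zeta^{n-\sigma},\qquad
c=c(n,\sigma)>0 .
$$
The integral converges absolutely, with the bound $C|\zeta|^{n-\sigma}$,
since $|1+ut\zeta|\ge(1+ut|\zeta|)/\sqrt2$. Integrating (\ref{lap}) against
$u^{\sigma-1}du$, we get $\int g^{n-\sigma}\hat\vp\ge0$. This settles the
case $n-1<s<n$. Integer powers of $g$ are positive definite, and the
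remaining $s$ follow by taking products. \qed

\section{Homogeneous Distributions That Are Not Positive Definite}

Fix $\lam>0$. Let $\E$ be the set of finite sums of functions
$|Ax|^{-\lam}$, $A\in GL(n,\bbr)$. For $\lam<n$, these are the functions
$\|\cdot\|_K^{-\lam}$, where $K$ is a $\lam$-radial sum of ellipsoids.
Perturbations by one flat ellipsoid were used by Yaskin \cite{Y}. We apply
them repeatedly along a flag of subspaces. Each of them lowers both the
dimension and the exponent by one.

\begin{theorem}\label{neg}
Let $2\le m\le n$, $\kappa\in\{0,2\}$, $s=\mu/\lam\notin\bbn$, and
$$
0<\mu<(m-1-\kappa)\,\vartheta,\qquad \vartheta=\min(1,\lam).
$$
Let $U$ be a non-empty subset of $\E$ which is open in $\E$ with respect to
the norm of $C^\kappa(S^{n-1})$. Then there is $f\in U$ such that $f^s$ is
not positive definite on $\bbr^m$.
\end{theorem}

\begin{proof}
For $f\in U$ and $j=0,1,\dots$, put
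$$
F_j(x)=\binom sj f(x)^{s-j}\,|x|^{j(\vartheta-\lam)} .
$$
This function is homogeneous of degree $j\vartheta-\mu$. It does not vanish
off the origin, since $s\notin\bbn$. Let $(P_j)$ be the statement that $F_j$
is positive definite on $\bbr^{m-j}$ for every $f\in U$. We claim that
\be\label{ind}
(P_j)\Longrightarrow(P_{j+1})\qquad\text{whenever } j\vartheta\le\mu .
\ee
Granted this, $(P_0)$ would imply $(P_j)$ for the least $j$ with
$j\vartheta>\mu$; note that $j\le m-1$. But this $F_j$ is continuous,
vanishes at the origin, and is not identically zero, contradicting
$|F_j|\le F_j(0)$. So it remains to prove (\ref{ind}).

STEP 1. Assume $(P_j)$, and set $d=m-j$, $\gamma=\mu-j\vartheta\ge0$. Then
$j<m-1-\kappa$ and
$$
\gamma<(d-1-\kappa)\vartheta\le d-1-\kappa .
$$
Choose $b$ with $\kappa<b<d-1-\gamma$. For large $N$, let $\e=N^{-b}$ and
$$
h_N(x)=(|x|^2+N^2x_d^2)^{-\lam/2}.
$$
Fix $f\in U$. The norm of $h_N$ in $C^\kappa(S^{n-1})$ is $O(N^\kappa)$, so
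$f+\e h_N\in U$ for large $N$. Also $0<h_N/f\le C$. Hence the function
\be\label{tay}
F_j\,(1+\e h_N/f)^{s-j}=F_j+(s-j)\,\e\,F_j\,h_N/f+O(\e^2|F_j|)
\ee
is positive definite on $\bbr^d$.

Write $x=(x',x_d)\in\bbr^d$. Let $\vp\ge0$ be a Schwartz function on
$\bbr^{d-1}$. Let $\psi=\hat\chi$, where $\chi\ge0$ is a non-zero even smooth
function supported in $\{1\le|\tau|\le2\}$. We test (\ref{tay}) against
$\Phi_N(x)=\hat\vp(x')\psi(Nx_d)$, which is the Fourier transform of the
non-negative function $\vp(\xi')N^{-1}\chi(\xi_d/N)$.

Away from the origin, $\hat F_j$ is smooth and homogeneous of degree
$\gamma-d$ \cite[Section 7.1]{H}. Therefore $\int F_j\Phi_N=O(N^{\gamma-d})$.
In the other two terms we substitute $x_d=u/N$ and use the bound
$|F_j(x)|\le C|x'|^{-\gamma}$, where $\gamma<d-1$. This gives
$\int|F_j\Phi_N|=O(1/N)$ and, by dominated convergence,
$$
N\int_{\bbr^d}\frac{F_jh_N}{f}\,\Phi_N\,dx\to
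\int_{\bbr^{d-1}}\frac{F_j}{f}(x',0)\,Q(|x'|)\,\hat\vp(x')\,dx',
$$
$$
Q(\rho)=\int_\bbr(\rho^2+u^2)^{-\lam/2}\psi(u)\,du .
$$
Multiply the tested inequality by $N/\e$ and let $N\to\infty$. Since
$N^{\gamma+1-d}/\e\to0$ and $\e\to0$, only the middle term survives. Thus
$(s-j)(F_j/f)(x',0)\,Q(|x'|)$ is positive definite on $\bbr^{d-1}$. As
$F_j/f$ is homogeneous, a dilation shows that
\be\label{dil}
(s-j)\,\frac{F_j}{f}(x',0)\,Q(t|x'|)
\ee
is positive definite for every $t>0$.

STEP 2. We let $t\to0$ in (\ref{dil}). Note that $\psi(0)>0$.

If $\lam<1$, then $Q$ is bounded and
$Q(t\rho)\to\int|u|^{-\lam}\psi(u)\,du$. This number is positive, because
$|u|^{-\lam}$ has a positive Fourier transform.

If $\lam=1$, then $Q(\rho)=2\psi(0)\log(1/\rho)+O(1)$ for $\rho\le1$, and $Q$
is bounded for $\rho\ge1$. So $Q(t\rho)/\log(1/t)\to2\psi(0)$, with the
majorant $C(1+|\log\rho|)$ for $t<1/2$.

If $\lam>1$, then
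$$
t^{\lam-1}Q(t\rho)=\rho^{1-\lam}\int_\bbr(1+u^2)^{-\lam/2}\psi(t\rho u)\,du
\to c\,\rho^{1-\lam},\qquad c>0,
$$
with the majorant $C\rho^{1-\lam}$.

In each case, positive multiples of (\ref{dil}) converge to $F_{j+1}(x',0)$
and are dominated by $C|x'|^{\vartheta-\gamma}(1+|\log|x'||)$, which is
locally integrable on $\bbr^{d-1}$. This gives $(P_{j+1})$.
\end{proof}

\section{Central Sections of $\lam$-Intersection Bodies}

\begin{proof}[Proof of Theorem \ref{main}]
If (b) fails, Theorem \ref{neg} with $\kappa=0$ and $U=\E$ gives a
$\lam$-radial sum of ellipsoids $K$ such that $K\cap\bbr^m\notin\I^m_\mu$.
So (a) fails too.

Suppose that (b) holds. The case $\mu/\lam\in\bbn$ is Lemma \ref{int}, and
the case $\mu\ge m-1$ is Proposition \ref{known}. It remains to consider
$\lam<1$ and $s=\mu/\lam\ge m-1$. Identify $\eta$ with $\bbr^m$. By Lemma
\ref{int}, $K\cap\eta\in\I^m_\lam$, so the function
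$f=\|\cdot\|_{K\cap\eta}^{-\lam}$ has the form (\ref{levy}) on $\bbr^m$. Since
$$
|t|^{-\lam}=c_\lam\int_0^\infty\frac{r^{\lam-1}\,dr}{1+r^2t^2},
\qquad c_\lam>0,
$$
and $\nu$ is even, $f$ is almost everywhere the increasing limit, as
$R\to\infty$, of the positive functions
$$
g_R(x)=c_\lam\int_{S^{m-1}}\int_0^R\frac{r^{\lam-1}\,dr}{1+i\,x\cdot r\theta}
\,d\nu(\theta).
$$
Each $g_R$ is a positive multiple of a function of the form (\ref{gdef}). By
Theorem \ref{gs}, $g_R^s$ is positive definite on $\bbr^m$. Since
$g_R^s\le f^s\le C|x|^{-\mu}$ almost everywhere and $\mu<m$, the function
$f^s=\|\cdot\|_{K\cap\eta}^{-\mu}$ is positive definite as well.
\end{proof}

\begin{remark}\label{sharp}
Theorem \ref{gs} fails for every non-integer $s\in(0,n-1)$. Otherwise, the
last argument would give $\I^n_{1/2}\subset\I^n_{s/2}$, contrary to Theorem
\ref{neg}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{conv}]
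Apply Theorem \ref{neg} with $\kappa=2$, taking for $U$ a small
$C^2$-neighborhood of $|x|^{-\lam}$ in $\E$. If $f\in U$, the body with
Minkowski functional $f^{-1/\lam}$ is $C^2$-close to the unit ball, and hence
is convex with positive curvature. This proves (i). Statement (ii) follows
from (i), Lemma \ref{int}, and Proposition \ref{known}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first two statements are Theorems \ref{main} and \ref{conv} with $m=n$.
The class $\Z^n_{n-k}$ contains all $k$-radial sums of ellipsoids \cite{GZ},
and $\Z^n_{n-l}\subset\I^n_l$ \cite[Example 6.3]{R1}. So our counterexamples
lie in $\Z^n_{n-k}\setminus\Z^n_{n-l}$. The positive assertions are known. If
$k$ divides $l$ or $l=n-1$, then $\Z^n_{n-k}\subset\Z^n_{n-l}$ by the
Structure Theorem of \cite{Mi}. Lin, Liu, and Xiong \cite[Theorem 1.1]{LLX}
recently solved the Busemann-Petty problem for sections of dimension $2$ and
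$3$ in the affirmative. By \cite[Theorem 7]{Z}, this means that all o.s.
convex bodies belong to $\Z^n_2$ and $\Z^n_3$.
\end{proof}

For convex bodies and $\lam<1$, Theorems \ref{main} and \ref{conv} together
with Proposition \ref{known} decide every case except the following one.

\medskip
\noindent{\bf Open problem.} {\it Let $0<\lam<1$, $0<\mu<m-3$, and let
$\mu/\lam$ be a non-integer in $(m-3,m-1)$. Does every convex body in
$\I^m_\lam$ belong to $\I^m_\mu$?}

\section{$(q,\ell)$-balls}

Let $B^n_{q,\ell}=\{(x',x'')\in\bbr^{n-\ell}\times\bbr^\ell:
|x'|^q+|x''|^q\le1\}$, $q>2$. We may assume $1\le\ell\le n/2$. Rubin showed
that $B^n_{q,\ell}\in\I^n_\lam$ for $\lam\ge n-3$ and that
$B^n_{q,\ell}\notin\I^n_\lam$ for $0<\lam<n-\ell-2$
\cite[Proposition 7.5]{R1}. He left the intermediate range as an open
problem. It can be settled by combining his subspaces with equal canonical
angles \cite{R2} with the averaging argument used for complex convex bodies
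in \cite{KKZ}.

\begin{theorem}
Let $1\le\ell\le n/2$ and $0<\lam<n$. If $\lam\ge n-\ell-2$, then every
convex body $K\subset\rn$ invariant under $O(n-\ell)\times O(\ell)$ belongs
to $\I^n_\lam$. In particular, for $q>2$, $B^n_{q,\ell}\in\I^n_\lam$ if and
only if $\lam\ge n-\ell-2$.
\end{theorem}

\begin{proof}
The norm $\|\cdot\|_K$ can be approximated by smooth norms with the same
symmetries \cite[pp. 158--161]{Schn}. Positive definiteness is preserved
under limits in $K$ and in $\lam$. So we may assume that $K$ is smooth and
that $\gamma=n-\ell-\lam$ satisfies $\gamma<2$, $\gamma\ne0$. By
\cite[Theorem 5.1]{R1}, we have to show that the smooth invariant function
$\psi=M^{1+\lam-n}\rho_K^\lam$ is non-negative on $S^{n-1}$.

Fix $\theta=(\theta',\theta'')\in S^{n-1}$ and a linear isometric embedding
$A:\bbr^\ell\to\bbr^{n-\ell}$. The unit sphere of the $\ell$-dimensional
subspace
$$
\xi=\{(|\theta'|\,Ay,\;|\theta''|\,y):y\in\bbr^\ell\}
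$$
lies in the orbit of $\theta$. Hence $\psi(\theta)$ equals the mean of $\psi$
over $S^{n-1}\cap\xi$. By \cite[Lemma 3.5]{R1}, for $\gamma<0$ this mean is
$$
\frac{c\,\Gamma((n-\lam)/2)}{\Gamma(-\gamma/2)}\int_{S^{n-1}}
|\mathrm{Pr}_\xi\, u|^{\lam-n}\rho_K^\lam(u)\,du,\qquad c=c(n,\ell)>0,
$$
where $\mathrm{Pr}_\xi$ is the orthogonal projection onto $\xi$. Passing from
polar to Cartesian coordinates, we get
$$
\psi(\theta)=\frac{c'\lam\,\Gamma((n-\lam)/2)}{\Gamma(-\gamma/2)}
\int_\xi|y|^{-\ell-\gamma}\,a(y)\,dy,\qquad c'=c'(n,\ell)>0,
$$
with $a(y)=\vol_{n-\ell}(K\cap(y+\xi^\perp))$. This is positive for
$\gamma<0$. The function $a$ is even, compactly supported, and smooth near the
origin. By analytic continuation in $\lam$, the formula remains true for
$0<\gamma<2$ with $a(y)-a(0)$ in place of $a(y)$. In that range
$\Gamma(-\gamma/2)<0$, while $a(y)\le a(0)$ by Brunn's theorem. So
$\psi(\theta)\ge0$ again.
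\end{proof}

\end{document}
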